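\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Field}{\mathbb{F}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\poly}{poly}

\title{Recognizing Sumsets is NP-Complete: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A set $S$ is a sumset if $S=A+A$ for some set $A$. Answering a question of Granville, Abboud, Fischer, Safier and Wallheimer proved that it is NP-complete to decide whether a given set is a sumset, both over the integers and over $\Field_p^d$ for every prime $p$. We give much shorter proofs of both results. Over the integers, a CNF formula is mapped in one step to an explicit set, and checking the reduction takes about a page of elementary arithmetic. Over $\Field_p^d$, a single reduction from graph coloring serves all primes. The size of the universe also drops from quartic to quadratic.
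\end{abstract}

\section{Introduction}
Much of additive combinatorics studies what a set $A$ and its \emph{sumset} $A+A=\set{a+b : a,b\in A}$ reveal about each other. Computing $A+A$ from $A$ is easy. In the problem list of Croot and Lev~\cite[Problem~4.11]{CrootL07}, Granville asked whether the opposite direction can be handled efficiently too.

\begin{definition}[The Sumset Recognition Problem]
The input is a set $S$ in a universe of size $N$, which is either an interval of integers or a vector space $\Field_p^d$. The task is to decide whether $S=A+A$ for some subset $A$ of $\Int$ or of $\Field_p^d$, respectively.
\end{definition}

Abboud, Fischer, Safier and Wallheimer~\cite{AFSW} showed that the problem is NP-complete. Their proof is a chain of three reductions. The first uses Sidon sets to encode 3-SAT as the problem of finding $A\subseteq U$ with $X\subseteq A+A\subseteq Y$. The second, \emph{masking}, turns the two inclusions into an equality. The third, \emph{positioning}, removes the constraint $A\subseteq U$ by means of a specially built skeleton set. All three are carried out once for $\Int$ and once more for $\Field_p^d$. In this paper we show that the intermediate problems can be avoided.

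\subsection{Results}
We reprove the two main theorems of~\cite{AFSW}. As there, hardness holds with the size $N$ of the universe as the input size, and so also with $|S|$.

\begin{theorem}\label{thm:int}
Over $\Int$, Sumset Recognition is NP-complete.
\end{theorem}

The whole reduction is the formula~\eqref{eq:S} in Section~\ref{sec:int}, and its analysis relies on no other result. For $n$ variables and $m$ clauses the universe has size $O(nm)$, compared with $O((n+m)^4)$ in~\cite{AFSW}.

\begin{theorem}\label{thm:field}
Over $\Field_p^d$, Sumset Recognition is NP-complete for every fixed prime $p$.
\end{theorem}

Here we need two short lemmas, both proved below. The construction is the same for all $p$, including $p=2$ and $p=3$. Neither proof uses Sidon sets or the Cauchy--Davenport theorem.

\subsection{Related Work}
To our knowledge, the proof in~\cite{AFSW} is the only previous proof of these theorems, and several of our ideas come from it. One is to represent a clause by a target sum, which is reached by adding a literal to a matching helper element. Another is to hide unwanted sums under a full interval or a full subspace. Over $\Field_p^d$ we also borrow two devices from their skeleton sets: adjoining independent vectors to control $A$, and covering a prescribed sum $s$ by a pair $g,\,s-g$ with a fresh vector $g$.

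Earlier, Kim and Roush~\cite{KimR05} proved that factoring Boolean polynomials is NP-complete. This is the problem of writing a set of integers nontrivially as $A+B$ with two independent summands, and their reduction also encodes clauses by sums with several representations. Prescribing the fringe of a set, while arranging that the bulk of its sumset is an interval, is a familiar technique from the work of Martin and O'Bryant~\cite{MartinO07} on sets with more sums than differences. Query lower bounds for testing sumsets were proved by Chen, Nadimpalli, Randolph, Servedio and Zamir~\cite{ChenNRSZ25}.

\subsection{Technical Overview}
Call $A$ a \emph{root} of $S$ if $A+A=S$. Over the integers, we let $S$ begin with $0,1,2,3,4$, followed by a long gap. Every root then begins with $D=\set{0,1,2}$, so each of its elements puts three consecutive integers into $S$. The main observation is that this one fact takes care of both positioning and masking.

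\paragraph{Step 1: Encoding Assignments}
After the gap, $S$ contains an interval $I$. A root can produce $I$ by adding $D$ to the multiples of $3$ in $I$. It may then contain further points of $I$ without changing $A+D$. These optional points $x_\ell\equiv1\pmod 3$ stand for the literals $\ell$. We place complementary literals symmetrically, so that all complementary pairs have the same sum $f$. Leaving $f$ out of $S$ excludes every contradiction at once.

\paragraph{Step 2: Enforcing Satisfying Assignments}
The $k$-th clause gets a target $t_k\in S$, and each of its literals $\ell$ gets a helper $t_k-x_\ell$. We make room for a helper by putting an isolated triple into $S$. We leave $t_k-2$ and $t_k+1$ out of $S$, so that $t_k$ cannot be obtained with a summand from $D$. It can then only be obtained as a literal plus its helper.

\paragraph{Step 3: Absorbing the Cross Terms}
The other sums of literals and helpers depend on the assignment. They all land in a range where $S$ contains every integer except the holes $f$, $t_k-2$ and $t_k+1$. The root fills this range by adding $D$ to new, large elements. These are so large that their sums with anything outside $D$ lie beyond the last hole. Finally, the holes are congruent to $2$ modulo $3$, and among the earlier points only two literals can add up to this residue.

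\paragraph{The Case of \boldmath$\Field_p^d$}
Here there is no smallest element, but there are finite subgroups. We force a root to meet prescribed cosets of a subgroup $K$, and read the element that it picks from a coset as a color. Cross terms are absorbed because $K$ plus any nonempty subset of $K$ is $K$.

\subsection{Conclusions and Open Questions}
Both reductions have quadratic size, which sharpens the fine-grained picture.

\begin{theorem}[Fine-Grained Hardness]\label{thm:fine}
Suppose that Sumset Recognition over $\Int$, or over $\Field_p^d$ for a fixed prime $p$, can be solved in time $T(N)$, where $T$ is nondecreasing. Then 3-SAT with $n$ variables and $m$ clauses can be solved in time $T(O((n+m)^2))+\poly(n+m)$.
\end{theorem}

In particular, the Satisfiability Hypothesis of Stearns and Hunt~\cite{StearnsH90} rules out time $2^{O(N^{1/2-\varepsilon})}$ for every $\varepsilon>0$; see Section~\ref{sec:fine}. We leave open whether some algorithm runs in time $2^{O(N^{1-\varepsilon})}$, a question already raised in~\cite{AFSW}. It would also be nice to have one equally short argument for both kinds of group.

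\section{Preliminaries}
We write $[a,b]=\set{a,a+1,\dots,b}$, $[m]=[1,m]$ and $A+B=\set{a+b:a\in A,\ b\in B}$. If $2z=0$, then $A$ and $A+z$ have the same sumset.

Sumset Recognition is in NP. Indeed, a root of $S$ has at most $|S|$ elements, and over $\Int$ each of them is half of an element of $S$.

We use the NP-completeness of 3-SAT~\cite{Cook71,Karp72}. We also use the polynomial-time reduction of~\cite{GareyJS76}, which maps a 3-CNF formula with $n$ variables and $m$ clauses to a graph on $O(n+m)$ vertices that is 3-colorable exactly when the formula is satisfiable. Adding $q-3$ vertices, each adjacent to all other vertices, gives the same statement for $q$-colorability for any fixed $q\ge3$.

\section{Reduction for \texorpdfstring{$\Int$}{Z}}\label{sec:int}
Theorem~\ref{thm:int} follows at once from the next lemma.

\begin{lemma}[Reduction from SAT]\label{lem:int}
Given a CNF formula $\phi$ with $n\ge1$ variables and $m\ge1$ clauses, we can compute in polynomial time a set $S\subseteq[0,1152\,n(m+1)]$ that is a sumset if and only if $\phi$ is satisfiable.
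\end{lemma}

\begin{proof}
Name the literals $\pm1,\dots,\pm n$, so that $-\ell$ is the negation of $\ell$, and view the clauses $C_1,\dots,C_m$ as sets of literals. Let $w=24n$ and $L=(m+1)w$. For a literal $\ell$ and $k\in[m]$, put
\[
x_\ell=5L+6\ell+1,\qquad y_{k,\ell}=5L+kw-6\ell,\qquad t_k=10L+kw+1,\qquad f=10L+2 .
\]
Thus $x_\ell+y_{k,\ell}=t_k$, and $x_\ell+x_{\ell'}=f$ if and only if $\ell'=-\ell$. Let
\begin{align*}
D&=\set{0,1,2}, & I&=[5L-6n,\ 5L+6n+5],\\
Y&=\set{y_{k,\ell}: k\in[m],\ \ell\in C_k}, & F&=\set{f}\cup\set{t_k-2,\ t_k+1 : k\in[m]}.
\end{align*}
The reduction outputs
\begin{equation}\label{eq:S}
S=[0,4]\ \cup\ I\ \cup\ (Y+D)\ \cup\ \bigl([8L,48L]\setminus F\bigr).
\end{equation}
This takes polynomial time, and $48L=1152\,n(m+1)$. Three facts can be read off from the definitions.
\begin{enumerate}
\item[(a)] $I$ and $Y+D$ lie in $[4L,6L]$. The elements of $Y$ are multiples of $6$ larger than $\max I$.
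\item[(b)] $I$ contains every $x_\ell+D$. Also $|I|=12n+6<w$ and $2\max I=10L+12n+10<t_1-2$.
\item[(c)] $F\subseteq[10L,11L]$, and its elements are congruent to $2$ modulo $3$. Every maximal interval in $[8L,48L]\setminus F$ has at least three elements, except for the pairs $\set{t_k-1,t_k}$.
\end{enumerate}

\paragraph{Soundness (from an assignment to a root)}
Fix a satisfying assignment, and let $A=D\cup M\cup H$, where
\[
M=(I\cap3\Int)\cup Y\cup\set{x_\ell:\ell\text{ is true}},\qquad
H=\set{h\in[8L,24L]:(h+D)\cap F=\emptyset}.
\]
We have $D+D=[0,4]$. Since $(I\cap 3\Int)+D=I$, fact~(b) gives $D+M=I\cup(Y+D)$. The remaining sums, namely $D+H$, $M+M$, $M+H$ and $H+H$, lie in $[8L,48L]$. We show that they miss $F$ and cover the rest of this interval.

The set $D+H$ misses $F$ by definition. The sums in $M+H$ and $H+H$ are at least $12L$, so they miss $F$ too. All elements of $M$ other than the $x_\ell$ are multiples of $3$. By~(c), a sum in $M+M$ that lies in $F$ must therefore be $x_\ell+x_{\ell'}$ for two true literals. But such a sum differs from $f$, and by~(b) it is smaller than all other elements of $F$.

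As for covering, $H\supseteq[12L,24L]$ gives $H+H\supseteq[24L,48L]$. By~(c), every element of $[8L,24L]\setminus F$ outside the pairs $\set{t_k-1,t_k}$ lies in $h+D$ for some $h\in H$. Finally, $C_k$ contains a true literal $\ell$, and $x_\ell-1\in I\cap3\Int$. So both $t_k=x_\ell+y_{k,\ell}$ and $t_k-1=(x_\ell-1)+y_{k,\ell}$ lie in $M+M$. Hence $A+A=S$.

\paragraph{Completeness (from a root to an assignment)}
Let $A+A=S$. Then $\min A=0$, and so $A\subseteq S$. As $6,8\notin S$, we have $3,4\notin A$. As $3\in S$, we then have $1,2\in A$. Thus the elements of $A$ below $4L$ are exactly those of $D$, and
\begin{equation}\label{eq:triple}
a+D\subseteq S\qquad\text{for all } a\in A.
\end{equation}
Since $f\notin S$, the set $A$ never contains both $x_\ell$ and $x_{-\ell}$. So some assignment makes every literal $\ell$ with $x_\ell\in A$ true. We show that it satisfies each clause $C_k$.

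Write $t_k=a+b$ with $a,b\in A$. Any three consecutive integers that include $t_k$ also include $t_k-2$ or $t_k+1$, and these are not in $S$. By~\eqref{eq:triple}, neither $a$ nor $b$ is in $D$. So both are at least $4L$, hence both are at most $7L$, and hence both lie in $I\cup(Y+D)$. For $y\in Y$ we have $y+3\notin S$ by~(a), so~\eqref{eq:triple} rules out $y+1$ and $y+2$. Therefore $a,b\in I\cup Y$.

By~(b) they are not both in $I$. They are not both in $Y$, as $t_k$ is odd. So, say, $a\in I$ and $b=y_{j,\ell}$ with $\ell\in C_j$. Then $a=t_k-y_{j,\ell}=x_\ell+(k-j)w$. Both $a$ and $x_\ell$ lie in the interval $I$, and $|I|<w$, so $j=k$. Thus $x_\ell=a\in A$ for a literal $\ell\in C_k$.
\end{proof}

\section{Reduction for \texorpdfstring{$\Field_p^d$}{Fpd}}\label{sec:field}
Fix a prime $p$. All vector spaces in this section are finite and over $\Field_p$.

\subsection{Positioning}
Three extra vectors suffice to force a root to contain a given set.

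\begin{lemma}[Positioning]\label{lem:pos}
Let $V$ be a subset of a vector space $P$ with $|V|>p^3$. Let $e_1,e_2,e_3$ be the standard basis of $\Field_p^3$, and let $V^*=V\cup\set{e_1,e_2,e_3}\subseteq P\oplus\Field_p^3$. If $B+B=V^*+V^*$, then $V+z\subseteq B$ for some $z$ with $2z=0$.
\end{lemma}

\begin{proof}
Let $W=V^*+V^*$ and $E=\set{0,e_1,e_2,e_3}$. For $i\in\Field_p^3$, define the \emph{layer} $B_i=\set{x\in P:x+i\in B}$, and define $W_i$ in the same way. Then $W_k=\bigcup_{i+j=k}(B_i+B_j)$. By the definition of $V^*$,
\[
W_{e_a}=V,\qquad W_{e_a+e_b}=\set{0}\ \text{ for }a\ne b,\qquad |W_k|\le1\ \text{ for }k\notin E .
\]
Since $|W_{e_1}|>p^3$, some layer $B_i$ has at least two elements. Whenever $B_j\neq\emptyset$ we then have $|W_{i+j}|\ge2$, and so $i+j\in E$. In particular $2i\in E$.

Suppose that $2i\neq0$, say $2i=e_1$. There are nonempty layers $B_j,B_{j'}$ with $j+j'=e_2+e_3$, so $e_1+e_2+e_3=(i+j)+(i+j')\in E+E$. This is impossible, because vectors in $E+E$ have at most two nonzero coordinates. Hence $2i=0$. Replacing $B$ by $B+i$, we may assume that $B_j=\emptyset$ for all $j\notin E$.

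Now $B_{e_a}+B_{e_b}=W_{e_a+e_b}=\set0$ for $a\ne b$. So each $B_{e_a}$ is a singleton $\set{z_a}$, and $2z_1=(z_1+z_2)+(z_1+z_3)-(z_2+z_3)=0$. Finally $B_0+z_1=W_{e_1}=V$, that is, $B_0=V+z_1$.
\end{proof}

\subsection{Masking}
Let $Q=\Field_p^{10}$, let $t$ and $c$ be two of its basis vectors, and let $\Lambda=\set{0,\ t,\ c,\ t-c}$. We want to cover all of $\Lambda+\Lambda$ except $t$ a second time.

\begin{lemma}[Masking]\label{lem:mask}
There is a set $\Phi\subseteq Q\setminus\Lambda$ such that:
\begin{enumerate}
\item[(i)] $(\Lambda+\Lambda)\setminus\set t\subseteq\Phi+\Phi$.
\item[(ii)] Up to order, $t$ is a sum of two elements of $\Lambda\cup\Phi$ only as $0+t$ and as $c+(t-c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most eight elements $s\in(\Lambda+\Lambda)\setminus\set t$. Give each its own basis vector $g_s\notin\set{t,c}$, and let $\Phi$ consist of all the vectors $g_s$ and $s-g_s$. Then (i) is clear. For (ii), note that $\Lambda$ is closed under $x\mapsto t-x$, so it suffices to show that $t\notin\Phi+\Phi$. Two elements of $\Phi$ with sum $t$ must belong to the same $s$, since their $g_s$-coordinates have to cancel. If they are distinct, their sum is $s\ne t$. If they are equal, cancellation forces $p=2$, and their sum is $0\neq t$.
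\end{proof}

\subsection{Reduction from Coloring}
Since $p^2$-colorability is NP-hard, Theorem~\ref{thm:field} follows from the next lemma.

\begin{lemma}[Reduction from Coloring]\label{lem:field}
Given a simple graph on $n$ vertices, we can compute in polynomial time a set $S\subseteq\Field_p^d$, where $p^d=O(n^2)$, that is a sumset if and only if the graph is $p^2$-colorable.
\end{lemma}

\begin{proof}
By adding isolated vertices, take the vertex set to be $X=\Field_p^k$ with $k=\max(2,\lceil\log_pn\rceil)$. The colors are the elements of $K=\Field_p^2$. For $u,v\in X$, let
\[
K_{uv}=\begin{cases}\set0&\text{if }u=v,\\ K\setminus\set0&\text{if $uv$ is an edge},\\ K&\text{otherwise.}\end{cases}
\]
A map $\chi:X\to K$ is a proper coloring exactly when $\chi(u)-\chi(v)\in K_{uv}$ for all $u,v$.

Let $P=X\times X\times Q$, and let $V\subseteq P$ consist of the points
\[
(u,0,0),\qquad(0,v,t),\qquad(u,v,c),\qquad(0,0,t-c),\qquad(u,v,\varphi)
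\]
for all $u,v\in X$ and $\varphi\in\Phi$. Then $|V|\ge|X|^2>p^3$. Let $V^*$ be as in Lemma~\ref{lem:pos}. We work in the space $(P\oplus\Field_p^3)\times K$, which has dimension $d=2k+15$. The \emph{fiber} of a set $A$ over a point $x\in P\oplus\Field_p^3$ is $\set{\kappa\in K:(x,\kappa)\in A}$. The reduction outputs the set $S$ whose fiber is
\begin{itemize}
\item $K_{uv}$ over $(u,v,t)$, for all $u,v\in X$,
\item $K$ over every other point of $V^*+V^*$,
\end{itemize}
and empty elsewhere. We have $p^d=O(n^2)$, and $S$ can be listed in polynomial time.

\paragraph{Soundness (from a coloring to a root)}
Given a proper coloring $\chi$, let $A$ have the following fibers over $V^*$, and empty fibers elsewhere.
\[
\begin{array}{l|ccccc}
\text{point}&(u,0,0)&(0,v,t)&(u,v,c)&(0,0,t-c)&(u,v,\varphi),\ e_1,\ e_2,\ e_3\\\hline
\text{fiber}&\set{\chi(u)}&\set{-\chi(v)}&K_{uv}&\set0&K
\end{array}
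\]
Call the points in the last column \emph{full}. No representation of $(u,v,t)$ in $V^*+V^*$ uses an $e_a$: the other summand would have to be some $e_b$, and $e_a+e_b$ has $Q$-coordinate $0\ne t$. By Lemma~\ref{lem:mask}~(ii), the only representations are therefore $(u,0,0)+(0,v,t)$ and $(u,v,c)+(0,0,t-c)$. So the fiber of $A+A$ over $(u,v,t)$ is $\set{\chi(u)-\chi(v)}\cup K_{uv}=K_{uv}$.

Every other point of $V^*+V^*$ has a representation with a full summand. Indeed, a sum of two points that are not full has its $Q$-coordinate in $\Lambda+\Lambda$. If this coordinate is not $t$, then by Lemma~\ref{lem:mask}~(i) the sum is also a sum of two full points. As all fibers of $A$ over $V^*$ are nonempty, the fiber of $A+A$ over such a point is $K$. Hence $A+A=S$.

\paragraph{Completeness (from a root to a coloring)}
Let $A+A=S$, and let $B$ be the projection of $A$ to $P\oplus\Field_p^3$. Since no $K_{uv}$ is empty, $B+B=V^*+V^*$. Take $z$ from Lemma~\ref{lem:pos} and replace $A$ by the root $A+(z,0)$. Now $A$ has a nonempty fiber over every point of $V$. Pick $\alpha_u$ in the fiber over $(u,0,0)$ and $\beta_v$ in the fiber over $(0,v,t)$. Then $\alpha_u+\beta_v\in K_{uv}$ for all $u,v$. The case $u=v$ gives $\beta_v=-\alpha_v$, so $u\mapsto\alpha_u$ is a proper coloring.
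\end{proof}

\section{Fine-Grained Hardness}\label{sec:fine}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Over $\Int$, apply Lemma~\ref{lem:int}. Over $\Field_p^d$, turn the formula into an instance of $p^2$-colorability on $O(n+m)$ vertices and apply Lemma~\ref{lem:field}. In both cases we obtain, in polynomial time, one equivalent instance with $N=O((n+m)^2)$.
\end{proof}

The Satisfiability Hypothesis is equivalent to the statement that 3-SAT has no algorithm with running time $2^{O((n+m)^{1-\varepsilon})}$ for any $\varepsilon>0$~\cite[Lemma~2.1]{MIT26}. By Theorem~\ref{thm:fine}, it excludes time $2^{O(N^{1/2-\varepsilon})}$ for Sumset Recognition.

The lower bound in~\cite{AFSW} excludes time $2^{o(N^{1/4})}$ under the Exponential Time Hypothesis (ETH). By the Sparsification Lemma~\cite{IPZ01}, ETH excludes time $2^{o(n+m)}$ for 3-SAT, so Theorem~\ref{thm:fine} gives the same implication with $N^{1/2}$ in place of $N^{1/4}$. We have stated our bound under the weaker hypothesis because refutations of ETH were announced in October 2026; see~\cite{MIT26} for an account.

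\begin{thebibliography}{99}

\bibitem{AFSW}
A.~Abboud, N.~Fischer, R.~Safier, and N.~Wallheimer.
Recognizing sumsets is NP-complete.
In \emph{Proc.\ SODA}, 2025. arXiv:2410.18661.

\bibitem{ChenNRSZ25}
X.~Chen, S.~Nadimpalli, T.~Randolph, R.~A. Servedio, and O.~Zamir.
Testing sumsets is hard.
In \emph{Proc.\ ESA}, LIPIcs 351, article 14, 2025. arXiv:2401.07242.

\bibitem{Cook71}
S.~A. Cook.
The complexity of theorem-proving procedures.
In \emph{Proc.\ STOC}, pages 151--158, 1971.

\bibitem{CrootL07}
E.~Croot and V.~F. Lev.
Open problems in additive combinatorics.
In \emph{Additive Combinatorics}, CRM Proc.\ Lecture Notes 43, pages 207--233. AMS, 2007.

\bibitem{GareyJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret.\ Comput.\ Sci.}, 1(3):237--267, 1976.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
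\emph{J.\ Comput.\ System Sci.}, 63(4):512--530, 2001.

\bibitem{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{KimR05}
K.~H. Kim and F.~W. Roush.
Factorization of polynomials in one variable over the tropical semiring.
arXiv:math/0501167, 2005.

\bibitem{MartinO07}
G.~Martin and K.~O'Bryant.
Many sets have more sums than differences.
In \emph{Additive Combinatorics}, CRM Proc.\ Lecture Notes 43. AMS, 2007. arXiv:math/0608131.

\bibitem{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{StearnsH90}
R.~E. Stearns and H.~B. Hunt III.
Power indices and easier hard problems.
\emph{Math.\ Systems Theory}, 23:209--225, 1990.

\end{thebibliography}

\end{document}
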